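\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Sob}{\mathcal S}
\newcommand{\D}{\mathsf D}
\newcommand{\Rea}{\operatorname{Re}}

\title{\bfseries Complete contact forms of constant Webster curvature\\
on CR manifolds with prescribed punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M^{2n+1}$ be a closed strictly pseudoconvex CR manifold whose CR Yamabe
constant $Y(M)$ is below that of the sphere, and let $P\subset M$ be a nonempty
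finite set. We prove that $M\setminus P$ has a complete contact form of constant
positive Webster curvature exactly when $Y(M)>0$. This decides the existence
question for every manifold other than the sphere in dimensions at least seven,
and for every embeddable one other than the sphere in dimension three. A single
puncture is allowed. There is no condition on the CR structure at the punctures,
and the Yamabe minimizers may be degenerate. The Pohozaev invariants of the ends
can be prescribed in any fixed ratios, and the forms subconverge to a Yamabe
minimizer as these invariants tend to zero.
\end{abstract}

\section{Introduction}
The singular CR Yamabe problem asks for a complete contact form of constant
Tanaka--Webster scalar curvature on the complement of a closed subset of a compact
CR manifold. This paper treats positive curvature and finite subsets. CR manifolds
are smooth, connected and strictly pseudoconvex, and contact forms have positive
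Levi form. A contact form is \emph{complete} if its Carnot--Carath\'eodory distance
is complete. We write $Y(M)$ for the CR Yamabe constant and call $M$
\emph{spherical} if it is locally CR equivalent to $\Sph^{2n+1}$.

\begin{theorem}\label{thm:main}
Let $M^{2n+1}$, $n\ge1$, be closed, with $Y(M)<Y(\Sph^{2n+1})$. Let
$P=\{x_1,\dots,x_m\}$ be any nonempty finite subset. There is a complete contact
form of constant positive Webster curvature on $M\setminus P$ if and only if
$Y(M)>0$.
\end{theorem}

The strict inequality is the usual criterion for the existence of a Yamabe
minimizer \cite{JL1}. It is known for nonspherical manifolds with $n\ge2$
\cite{JL3}. For manifolds other than the sphere, positive mass theorems give it in
three further cases: spherical manifolds with $n\ge3$ \cite{CCY,CC}, spherical
contact spin manifolds with $n=2$ \cite{CC}, and embeddable manifolds with $n=1$
\cite{CMY,Ta}. See \cite{Ch} for a survey. We therefore have the following.

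\begin{corollary}\label{cor:cases}
Let $M$ be closed and not CR equivalent to the sphere. Suppose that
$\dim M\ge7$, or that $\dim M=5$ and $M$ is nonspherical or contact spin, or that
$\dim M=3$ and $M$ is embeddable. Then, for every nonempty finite $P$, the
complement $M\setminus P$ has a complete contact form of constant positive Webster
curvature if and only if $Y(M)>0$.
\end{corollary}

The construction controls the ends. At each puncture we fix a contact chart
(Lemma~\ref{lem:chart}), with Heisenberg gauge $\rho$, and we choose a contact form
$\theta$ on $M$ that is standard in these charts. The \emph{Pohozaev invariant} of
a solution at $x_i$ is the limit as $r\to0$ of its dilation flux $\mathcal P_r$,
defined in \eqref{eq:flux}.

\begin{corollary}\label{cor:ends}
Assume $0<Y(M)<Y(\Sph^{2n+1})$ and fix $\lambda_1,\dots,\lambda_m>0$. For every
small $\eps>0$ there is a solution $u_\eps>0$ of the CR Yamabe equation
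\eqref{eq:yamabe} on $M\setminus P$ with these properties.
\begin{enumerate}
\item Near each $x_i$ one has $c\eps\rho^{-n}\le u_\eps\le C\rho^{-n}$, and the
Pohozaev invariant at $x_i$ equals $-n\lambda_i\eps^2$.
\item The form $u_\eps^{2/n}\theta$ is complete, and so is its Webster Riemannian
metric.
\item Along a subsequence of any sequence $\eps\to0$, the functions $u_\eps$
converge in $C^\infty_{\rm loc}(M\setminus P)$ to a Yamabe minimizer of $M$.
\end{enumerate}
\end{corollary}

In Riemannian geometry, Schoen \cite{Sc} prescribed finite singular sets on the
sphere by using infinite chains of almost round spheres; see also Mazzeo and Pacard
\cite{MP}. Byde \cite{By} and Silva Santos \cite{Sa} treated nondegenerate
backgrounds under flatness conditions at the punctures. Chen and Ma \cite{CM}
treated arbitrary positive conformal classes with at least two punctures. Han,
Jiang, Wang, Xiong and Zhang \cite{HJWXZ} gave the full characterization, including
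a single puncture.

In CR geometry, Afeltra \cite{Af1} constructed dilation-periodic solutions on the
twice punctured sphere and proposed them as a step towards more general singular
solutions. He found a homogeneous solution in \cite{Af2}. Guidi, Maalaoui and
Martino \cite{GMM} obtained solutions singular along equatorial spheres and along
perturbations of a circle. Case and Takeuchi \cite{CT} studied complete forms that
descend to compact quotients. None of these results applies to a general punctured
CR manifold.

Theorem~\ref{thm:main} does not cover manifolds with $Y(M)=Y(\Sph^{2n+1})$, such as
the nonembeddable Rossi spheres near the standard one \cite{CMY2}. On the sphere
itself its conclusion fails for one puncture, by the classification of entire
solutions \cite{Li}. We do not prove that our ends converge to periodic solutions.

\subsection*{Overview of the proofs}
\noindent\textit{A reduction near all minimizers.}
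The main idea is taken from \cite{HJWXZ}. One does not invert the linearized
operator at a minimizer. One works instead with a finite-dimensional family around
the whole compact set of minimizers, parametrized by moments taken away from the
punctures. An energy gap on the boundary of this family selects the background
after the ends have been attached. From that paper we also take the bubble
parameters that fix the value at the puncture, the localized Jacobi moments, the
subtraction that renormalizes the action, and the comparison of a curvature term
with a background term in choosing the first scale.

\medskip\noindent\textit{Towers in place of Fowler ends.}
The ends in \cite{HJWXZ} come from an ordinary differential equation. The CR
equation has no such reduction. We place a tower of $N$ bubbles at each puncture,
as in \cite{Sc}, with estimates independent of $N$. A conservation law for
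dilations keeps the errors from accumulating along a tower.

\medskip\noindent\textit{The curvature coefficient.}
If the CR structure is flat to order exactly $q$ at a puncture, the first bubble
has a curvature energy of order $b^{2q}$, where $b$ is its scale. This matters when
$2q\le n$, and we need its sign for every such $q$. The leading jet has the form
$\bar Z\bar ZH$ with $H$ real, while $i\bar Z\bar ZH$ is a trivial deformation.
Comparing the two gives a strictly negative coefficient without a computation of
the second variation. For smooth deformations of the sphere, the sign of the second
variation of the total Webster curvature was determined by a different method in
\cite{ACMY}.

\medskip\noindent\textit{Selection of the parameters.}
The number of parameters grows with $N$, so the error in the action itself is not
small. Each partial derivative, however, has a small error. A quantitative Sard
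lemma turns the boundary gap into an inward-pointing condition, and the retraction
argument of Wa\.zewski \cite{Wa} gives a critical point. Finally we let
$N\to\infty$.

\section{The compact reduction}
\subsection{Equation, normalization, and necessity}
Put $p=1+2/n$, $Q=2n+2$ and $f(u)=u_+^p$. The CR Yamabe operator
$L=L_\theta=-\Delta_b+c_nR_\theta$, with $c_n>0$, satisfies
$L_{u^{2/n}\theta}\phi=u^{-p}L_\theta(u\phi)$. After a constant rescaling,
$u^{2/n}\theta$ has constant positive curvature exactly when
\begin{equation}\label{eq:yamabe}
 Lu=u^p,\qquad u>0.
\end{equation}
Integrals are taken against $\theta\wedge(d\theta)^n$, and $\nabla$ is the
horizontal gradient. We normalize $Y(M)=\inf\int uLu/\|u\|_{p+1}^2$. Let $\Sob^k$ be
the Folland--Stein space of functions with $k$ horizontal derivatives in $L^2$, and
let $\Sob^{-1}$ be the dual of $\Sob^1$. We use the Sobolev embedding, the
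subelliptic estimates and the strong maximum principle \cite{FS,JL1} without
further comment.

\begin{proposition}\label{prop:nec}
If \eqref{eq:yamabe} has a solution on $M\setminus P$, then $Y(M)>0$.
\end{proposition}
\begin{proof}
For $\phi\in C_c^\infty(M\setminus P)$, integration by parts gives
\[
 \int\phi L\phi=\int u^2|\nabla(\phi/u)|^2+\int u^{p-1}\phi^2\ge\int u^{p-1}\phi^2 .
\]
Such functions are dense in $\Sob^1$ because $Q>2$. By Fatou's lemma the inequality
holds for a first eigenfunction of $L$. The first eigenvalue is therefore positive,
and so is $Y(M)$.
\end{proof}

\subsection{A family containing all minimizers}
From now on $0<Y(M)<Y(\Sph^{2n+1})$. Set
\[
 \|u\|^2=\int uLu,\qquad J(u)=\frac12\|u\|^2-\frac1{p+1}\int u_+^{p+1}.
\]
Let $\K$ be the set of Yamabe minimizers normalized to solve \eqref{eq:yamabe}. It
is nonempty by \cite[Theorem 3.4]{JL1}. Let $J_*$ be the value of $J$ on $\K$.

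The set $\K$ is compact in every $C^k$. Indeed, localization in small charts gives,
for every $\delta>0$,
\[
 Y(\Sph^{2n+1})\|u\|_{p+1}^2\le(1+\delta)\|u\|^2+C_\delta\|u\|_2^2 .
\]
For $v\in\K$ we have $\|v\|_{p+1}^{p-1}=Y(M)$. Test the equation with
$v^{1+2\delta}$ and apply this inequality to $v^{1+\delta}$. For small $\delta$ the
strict inequality between the Yamabe constants allows absorption, which bounds $v$
in $L^{(p+1)(1+\delta)}$. Subelliptic estimates then bound $v$ in $L^\infty$ and in
H\"older spaces. Limits are positive by the maximum principle, so all higher
derivatives are bounded as well.

The next lemma is a version of the reduction in \cite[Section 2]{HJWXZ}. We
prescribe ratios of moments, which removes the amplitude variable.

\begin{lemma}\label{lem:family}
There are linearly independent $\Psi_0,\dots,\Psi_{n_0}\in C_c^\infty(M\setminus P)$
and a smooth $n_0$-dimensional manifold $\B\supset\K$ of smooth positive functions
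on which the ratios $s_l=\int\Psi_lv/\int\Psi_0v$, $1\le l\le n_0$, are local
coordinates. Put
\[
 \Psi_l^s=\Psi_l-s_l\Psi_0,\qquad
 \mathcal V_s=\Big\{\phi\in\Sob^1:\int\Psi_l^s\phi=0\text{ for }1\le l\le n_0\Big\}.
\]
For $v\in\B$, the form $J''(v)$ is nondegenerate on $\mathcal V_s$, and
\begin{equation}\label{eq:background}
 Lv-v^p=\sum_ld_l^0\Psi_l^s
\end{equation}
with smooth coefficients $d^0_l$. Moreover $J\ge J_*$ on $\B$, with equality exactly
on $\K$.
\end{lemma}
\begin{proof}
Fix $C_0>\sup_\K\|v\|_\infty$. The embedding $\Sob^1\subset L^2$ is compact and
$C_c^\infty(M\setminus P)$ is dense in $L^2$. We can thus choose the $\Psi_l$, with
$\Psi_0\ge0$, so that $pC_0^{p-1}\|\phi\|_2^2\le\frac12\|\phi\|^2$ whenever
$\int\Psi_l\phi=0$ for all $l\ge0$. Let $\B$ be the set of continuous $v$ with
$0<v<C_0$ that satisfy \eqref{eq:background} for some $d^0$, where $s=s(v)$.

Since $v\in\mathcal V_s$, we have $J'(v)v=0$. The definition of $Y(M)$ then gives
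$J(v)\ge J_*$, with equality exactly on $\K$. Also $J''(v)[v,v]<0$, whereas $J''(v)$
is positive definite on the hyperplane $\int\Psi_0\phi=0$ of $\mathcal V_s$. A
nonzero null vector would span with $v$ a plane on which $J''(v)\le0$, and this
plane would meet the hyperplane nontrivially. Hence $J''(v)$ is nondegenerate.

The system $v=L^{-1}(v^p+\sum d^0_l\Psi_l^s)$, $\int\Psi_l^sv=0$ is smooth on the
positive functions in $C^0(M)$. Its linearization in $(v,d^0)$ is injective and
Fredholm of index zero. The implicit function theorem and subelliptic regularity
give the remaining assertions.
\end{proof}

\section{CR jets and model estimates}
\subsection{The bubble and its parameters}
On $\Hh=\C^n\times\R$ put
\[
 \Theta=dt+i\sum(z_\alpha\,d\bar z_\alpha-\bar z_\alpha\,dz_\alpha),\quad
 Z_\alpha=\partial_{z_\alpha}+i\bar z_\alpha\partial_t,\quad
 w=t+i|z|^2,\quad \rho=|w|^{1/2}.
\]
Let $\delta_r(z,t)=(rz,r^2t)$. Degrees of polynomials refer to these dilations. The
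letter $X$ stands for any of the real or imaginary parts of the $Z_\alpha$.
Normalize the flat operator by $\int uL_0u=\int|\nabla u|^2=\int\sum|Z_\alpha u|^2$,
and let $\dot\Sob^1$ be the corresponding homogeneous space. Hardy's inequality
$\int\rho^{-2}\phi^2\le C\int|\nabla\phi|^2$ holds there \cite{BCG}. Define
$\gamma>0$ by requiring that $L_0\rho^{-2n}$ be $\gamma$ times the Dirac mass.

The \emph{bubbles} are the left translates and dilates of the solution
$c_0|w+i|^{-n}$ of $L_0V=V^p$ \cite{JL2}. For $\zeta=(\zeta',\zeta'')\in\C^n\times\R$
and $b=e^\ell$, set
\[
 A=1+|\zeta'|^2+i\zeta'',\qquad V_\zeta=c_0|Aw+2\zeta'\cdot z+i|^{-n},\qquad
 U_{b,\zeta}=b^{-n}V_\zeta\circ\delta_{1/b}.
\]
Completing the square shows that $V_\zeta$ is a bubble of width $|A|^{-1}$, whose
center has gauge $O(|A|^{-1/2})$. With $C_\infty(\zeta)=|A|^{-n}$ and
$\omega=\gamma c_0$,
\begin{equation}\label{eq:bubble}
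 V_\zeta(0)=c_0,\qquad
 V_\zeta=c_0C_\infty(\zeta)\rho^{-2n}\big(1+O(\rho^{-1})\big)\ \text{at infinity},\qquad
 \int V_\zeta^p=\omega C_\infty(\zeta).
\end{equation}
On compact sets of $\zeta$ we have $V_\zeta\asymp(1+\rho)^{-2n}$. Each horizontal
derivative gains a factor $(1+\rho)^{-1}$, and parameter derivatives obey the same
upper bounds.

For a bubble $V$, the form $V^{2/n}\Theta$ extends to a standard form on the sphere,
with volume $V^{p+1}$. The operator $\varphi\mapsto V^{-p}(L_0-pV^{p-1})(V\varphi)$
acts on the spherical harmonics $\mathcal H_{k,l}$ of bidegree $(k,l)$ by
\[
 \nu_{kl}=(1+2k/n)(1+2l/n)-p ;
\]
see \cite{Fo,MU}. Thus $\nu_{kl}>0$ for $k+l\ge2$. The kernel of
$L_0-pV_\zeta^{p-1}$ in $\dot\Sob^1$ is spanned by the $2n+2$ derivatives
$Y_\zeta^a$ of $U_{b,\zeta}$ in $(\ell,\zeta)$ at $\ell=0$.

Fix a nonzero smooth $\chi\ge0$ supported in $\{1<\rho<2\}$ and put
$\psi_\zeta^a=\chi Y_\zeta^a$. The Gram matrix $\int\psi^a_\zeta Y^{a'}_\zeta$ is
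positive definite, since the $Y^a_\zeta$ are real analytic. By the Fredholm
alternative, the map
\begin{equation}\label{eq:aug}
 (\phi,c)\longmapsto\Big((L_0-pV_\zeta^{p-1})\phi-\sum_ac^a\psi^a_\zeta,\ \int\psi_\zeta^a\phi\Big)
\end{equation}
is an isomorphism $\dot\Sob^1\times\R^{2n+2}\to\dot\Sob^{-1}\times\R^{2n+2}$,
uniformly on compact sets of $\zeta$.

\subsection{Deformation tensors and the choice of charts}
An almost CR structure compatible with $\Theta$ and close to the flat one has the
form
\[
 T^{0,1}=\operatorname{span}\Big\{\bar Z_\alpha+\sum_\beta\mu_{\alpha\beta}Z_\beta\Big\},
 \qquad \mu_{\alpha\beta}=\mu_{\beta\alpha}.
\]
Tanno \cite{Tn} extended the Webster curvature and its conformal transformation law
to such structures, integrable or not. We thus have a symmetric operator $L_\mu$,
covariant under contact diffeomorphisms and changes of contact form. Its principal
part is in divergence form, with coefficients smooth in $\mu$. Its potential is a
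sum of terms $XX\mu$ and $X\mu\,X\mu$, with coefficients smooth in $\mu$. Write
\[
 L_{s\mu}=L_0+sL^{(1)}_\mu+s^2L^{(2)}_\mu+O(s^3),\qquad
 \D g=(\bar Z_\alpha\bar Z_\beta g)_{\alpha\beta}.
\]
The contact vector field with real Hamiltonian $g$ is
$g\partial_t+\frac i2\sum(\bar Z_\alpha g\,Z_\alpha-Z_\alpha g\,\bar Z_\alpha)$.
Taking its bracket with $\bar Z_\alpha$ shows that the deformations induced by
contact flows are, to first order, the tensors $i\D g$ with $g$ real.

\begin{lemma}\label{lem:variation}
We have $L^{(2)}_{i\mu}=L^{(2)}_\mu$. For compactly supported $\mu$ and $u>0$,
\begin{equation}\label{eq:first}
 \int uL^{(1)}_\mu u=\frac{n^2}{2(n+1)}\Rea\int\sum\mu_{\alpha\beta}\,u^{p+1}Z_\alpha Z_\beta(u^{-2/n}).
\end{equation}
In particular, for every bubble $V$ and every parameter derivative $Y$ of $V$,
\begin{equation}\label{eq:vanish}
 \int VL^{(1)}_\mu V=\int YL^{(1)}_\mu V=0 .
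\end{equation}
\end{lemma}
\begin{proof}
Each monomial of $L^{(2)}_\mu u$ contains two entries of $\mu$ or $\bar\mu$ and two
derivatives $Z$ or $\bar Z$. Under the rotations $z\mapsto e^{i\vartheta}z$, an
entry has weight $\pm2$ and a derivative has weight $\pm1$. A monomial of type
$\mu\mu$ or $\bar\mu\bar\mu$ cannot have weight zero. By rotation invariance only
the type $\mu\bar\mu$ occurs, which proves the first claim.

By $U(n)$-invariance, the linear part of the potential is
$\Rea(a\sum Z_\alpha Z_\beta\mu_{\alpha\beta})$ for some $a\in\C$. Hence
\[
 \int uL^{(1)}_\mu u=\Rea\int\sum\mu_{\alpha\beta}\big(2Z_\alpha uZ_\beta u+aZ_\alpha Z_\beta(u^2)\big).
\]
This vanishes for $u=1$. By covariance under the CR inversion, it also vanishes for
$u=\rho^{-2n}=|w|^{-n}$ and all $\mu$ supported away from $0$. Since $Z\bar w=0$ and
$ZZw=0$, this forces $n^2/2+an(n+1)=0$. Substituting $a$ gives \eqref{eq:first}.

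For a bubble, $V^{-2/n}$ is the squared modulus of an affine function of $(z,w)$,
so $Z_\alpha Z_\beta V^{-2/n}=0$. This gives the first identity in
\eqref{eq:vanish}, and differentiation gives the second.
\end{proof}

By Darboux's theorem and a linear symplectic change, each $x_i$ is the center of a
contact chart in which $\mu(0)=0$. Let $q_i\ge1$ be the largest integer
$q\le\lfloor n/2\rfloor+1$ for which some such chart has $\mu=O(\rho^q)$. Note that
$q_i\le n$. We call $x_i$ \emph{curved} if $2q_i\le n$. Let $\mu_q$ denote the
homogeneous Taylor term of degree $q$.

\begin{lemma}\label{lem:chart}
At a curved point, with $q=q_i$, the chart can be chosen so that
$\mu=\D H+O(\rho^{q+1})$. Here $H$ is a real homogeneous polynomial of degree $q+2$,
and $\D H\ne i\D g$ for every real polynomial $g$.
\end{lemma}
\begin{proof}
The lowest order part of the integrability condition is
$\bar Z_\gamma(\mu_q)_{\alpha\beta}=\bar Z_\alpha(\mu_q)_{\gamma\beta}$. In the
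polynomial variables $(z,\bar z,w)$, the field $\bar Z_\alpha$ is
$\partial/\partial\bar z_\alpha$. Two applications of the polynomial Poincar\'e
lemma give $\mu_q=\D(H+ig)$, with $H$ and $g$ real and homogeneous of degree $q+2$.

A contact flow with homogeneous Hamiltonian of degree $q+2$ fixes the origin.
Conjugating by $\delta_r$ and letting $r\to0$ shows that it changes $\mu$ by the
corresponding first order deformation, up to $O(\rho^{q+1})$. We use such a flow to
remove $i\D g$. If $\D H=i\D g'$ for a real polynomial $g'$, we may take $g'$
homogeneous and remove $\D H$ too. This contradicts the maximality of $q$.
\end{proof}

We fix these charts, and any chart with $\mu=O(\rho^{q_i})$ at the other punctures.
We take $\theta=\Theta$ near each $x_i$, so that $L=L_\mu$ there.

\subsection{The quadratic curvature coefficient}
Let $V$ be a bubble, and let $\mu$ satisfy $X^k\mu=O((1+\rho)^{q-k})$ for some $q<n$.
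Then $L^{(1)}_\mu V\in L^{(p+1)/p}\subset\dot\Sob^{-1}$, and \eqref{eq:vanish}
persists by approximation. Hence the equation
\begin{equation}\label{eq:W}
 (L_0-pV^{p-1})W=-L^{(1)}_\mu V
\end{equation}
has a solution in $\dot\Sob^1$, unique modulo the kernel. Define
\begin{equation}\label{eq:Q}
 \mathcal Q_V(\mu)=\frac12\int VL^{(2)}_\mu V+\int WL^{(1)}_\mu V+\frac12\int W(L_0-pV^{p-1})W .
\end{equation}
This does not depend on the choice of $W$. The corresponding Riemannian coefficient
appears in \cite{Br,HJWXZ}.

At a curved point put $\Phi(\zeta)=\mathcal Q_{V_\zeta}(\mu_q)$. Let $W_\zeta$ solve
\eqref{eq:W} for $(V_\zeta,\mu_q)$ with $\int\psi^a_\zeta W_\zeta=0$, and put
$W_{b,\zeta}=b^{q-n}W_\zeta\circ\delta_{1/b}$.

\begin{proposition}\label{prop:curv}
The function $\Phi$ is smooth and strictly negative, and $\Phi(\zeta)\to0$ as
$|\zeta|\to\infty$. Write $U=U_{b,\zeta}$ and $W=W_{b,\zeta}$. On compact sets of
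$\zeta$,
\begin{equation}\label{eq:Wbound}
 |X^kW|\le C(b+\rho)^{q-k}U,\qquad k\le2 .
\end{equation}
If $x$ is $\ell$ or a component of $\zeta$, then
\begin{equation}\label{eq:dPhi}
 \partial_x\big(b^{2q}\Phi\big)
 =\int\partial_xU\Big(L^{(2)}_{\mu_q}U+L^{(1)}_{\mu_q}W-\tfrac{p(p-1)}2U^{p-2}W^2\Big).
\end{equation}
\end{proposition}
\begin{proof}
\textit{Step 1. Bounds and derivatives.}
On the sphere, $W_\zeta/V_\zeta$ solves the linearized equation with a source
$O(d^{-q-2})$, where $d\asymp(1+\rho)^{-1}$ is the distance to the pole. The Green
kernel on the complement of the kernel is $O(\mathrm{dist}^{-2n})$, and $0<q<2n$.
Thus $W_\zeta/V_\zeta=O(d^{-q})$, and scaled subelliptic estimates give
\eqref{eq:Wbound}. By homogeneity, $\mathcal Q_U(\mu_q)=b^{2q}\Phi$. The expression
\eqref{eq:Q} is stationary in $W$, so differentiating it gives \eqref{eq:dPhi}.

If $V_\zeta$ has center $\xi$ and width $\varrho$, then
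$\Phi(\zeta)=\mathcal Q_{V_0}(\mu_q(\xi\cdot\delta_\varrho(\cdot)))$. The argument is
a polynomial of degree at most $q$. It depends smoothly on $\zeta$ and tends to zero
as $|\zeta|\to\infty$. This proves smoothness and decay.

\smallskip\noindent\textit{Step 2. Compactly supported potentials.}
Fix $V=V_\zeta$ and let $H$ be real, smooth and compactly supported. There is a
contact flow whose deformation tensors are $\mu_s=s\,i\D H+s^2\mu'+O(s^3)$. It
carries $V$ to solutions of $L_{\mu_s}u=u^p$ of constant energy. The coefficient of
$s^2$ in this energy is $\mathcal Q_V(i\D H)+\frac12\int VL^{(1)}_{\mu'}V$. By
\eqref{eq:vanish},
\begin{equation}\label{eq:trivial}
 \mathcal Q_V(i\D H)=0 .
\end{equation}

On the sphere set $\D_S\varphi=\D(V^{-2/n}\varphi)$. For real $\varphi$, the tensor
$i\D_S\varphi$ is a fixed multiple of the Lie derivative of the CR structure along
the contact field with Hamiltonian $\varphi$ for the standard form. So $\D_S$ is
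$U(n+1)$-equivariant. The $\mathcal H_{k,l}$ are irreducible and pairwise
inequivalent, so $\D_S^*\D_S$ acts on $\mathcal H_{k,l}$ by a scalar
$\Lambda_{kl}\ge0$. Linearizing \eqref{eq:first} at $u=V$ gives, for real $\varphi$,
\[
 \int V\varphi\,L^{(1)}_\mu V=a\Rea\langle\mu,\D_S\varphi\rangle_{L^2(\Sph^{2n+1})},
 \qquad a=-\frac n{2(n+1)} .
\]
In particular, \eqref{eq:vanish} shows that $\Lambda_{kl}=0$ for $k+l\le1$.

Expand $V^{2/n}H=\sum H_{kl}$, where $\overline{H_{kl}}=H_{lk}$. The $(k,l)$
component of $V^{-p}L^{(1)}_\mu V$ is
\[
 \tfrac a2(\Lambda_{kl}+\Lambda_{lk})H_{kl}\quad\text{for }\mu=\D H,\qquad
 \tfrac{ia}2(\Lambda_{kl}-\Lambda_{lk})H_{kl}\quad\text{for }\mu=i\D H .
\]
The last two terms of \eqref{eq:Q} add up to $-\frac12\sum\nu_{kl}^{-1}$ times the
squared norms of these components. The first term is the same for both tensors, by
Lemma~\ref{lem:variation}. Subtracting \eqref{eq:trivial}, we obtain
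\begin{equation}\label{eq:negative}
 \mathcal Q_V(\D H)=-\frac{a^2}2\sum_{k+l\ge2}
 \frac{\Lambda_{kl}\Lambda_{lk}}{\nu_{kl}}\,\|H_{kl}\|_2^2 .
\end{equation}

\smallskip\noindent\textit{Step 3. Polynomial potentials.}
Now let $H$ be the polynomial of Lemma~\ref{lem:chart}, and let $H_R$ be its cutoff
at $\rho\sim R$. The sources in \eqref{eq:W} for $\D H_R$ and $\D H$ differ by
$O(R^{q-n})$ in $L^{(p+1)/p}$. The first terms in \eqref{eq:Q} differ by
$O(R^{2q-2n})$. Also $V^{2/n}H_R\to V^{2/n}H$ in $L^2$ of the sphere. By Fatou's
lemma, $\Phi(\zeta)$ is at most the right side of \eqref{eq:negative}.

Suppose that side vanishes. Then $H_{kl}=0$ whenever
$\Lambda_{kl}\Lambda_{lk}\ne0$. Put $g_{kl}=-iH_{kl}$ if
$\Lambda_{kl}\ne0=\Lambda_{lk}$, put $g_{kl}=iH_{kl}$ if
$\Lambda_{kl}=0\ne\Lambda_{lk}$, and put $g_{kl}=0$ otherwise. Then
$g=V^{-2/n}\sum g_{kl}$ is real and locally square integrable, and $\D H=i\D g$ as
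distributions.

We claim that $g$ is a polynomial. Smooth real solutions of $\D g'=0$ are
Hamiltonians of infinitesimal CR automorphisms of $\Hh$, hence polynomials of degree
at most four \cite{ChM}. By mollification the same holds for distributional
solutions. Real right-invariant horizontal fields commute with $\D$ and lower
degrees. So any $q+1$ of them map $g$ into the kernel of $\D$, and any $q+6$
annihilate it. This proves the claim, which contradicts Lemma~\ref{lem:chart}. Hence
$\Phi(\zeta)<0$.
\end{proof}

\section{Finite towers with prescribed moments}
\subsection{Scales and the approximate solution}
Fix $\lambda_1,\dots,\lambda_m>0$ and an integer $N>2n$. At $x_i$ we use bubbles
$U_{ij}=U_{b_{ij},\zeta_{ij}}$, $1\le j\le N$. Put $b_{i0}=1$ and
$\ell_{ij}=\log b_{ij}$. For $j\ge2$ let $\sigma_{ij}=n$ and
$\Gamma_{ij}=c_0\omega C_\infty(\zeta_{ij})$. For $j=1$ and $v\in\B$ let
\[
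 \sigma_{i1}=\min\{2q_i,n\},\qquad
 \Gamma_{i1}=
 \begin{cases}
 -\Phi_i(\zeta_{i1}),&2q_i<n,\\
 -\Phi_i(\zeta_{i1})+\omega v(x_i)C_\infty(\zeta_{i1}),&2q_i=n,\\
 \omega v(x_i)C_\infty(\zeta_{i1}),&2q_i>n .
 \end{cases}
\]
By Proposition~\ref{prop:curv}, $\Gamma_{i1}$ is smooth and positive and tends to
zero as $|\zeta_{i1}|\to\infty$. Therefore the function
\[
 F(v,\zeta_{11},\dots,\zeta_{m1})=-\sum_i\frac{n\lambda_i}{\sigma_{i1}}\log\Gamma_{i1}
\]
attains its minimum $F_*$ over $\K\times(\R^{2n+1})^m$ on a compact set. Let $D$ be a
compact neighborhood of that set in $\B\times(\R^{2n+1})^m$. The scales are
determined from new parameters $\tau_{ij}$ by
\begin{equation}\label{eq:scales}
 \Big(\frac{b_{ij}}{b_{i,j-1}}\Big)^{\sigma_{ij}}\Gamma_{ij}
 =\frac{n\lambda_i}{\sigma_{ij}}\,\eps^2e^{\tau_{ij}} .
\end{equation}
We take $(v,\zeta_{11},\dots,\zeta_{m1})\in D$, $|\tau_{ij}|\le2$, and
$|\zeta_{ij}|\le2$ for $j\ge2$.

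\emph{All constants below are independent of $\eps$, $N$, $j$ and these parameters.}
The exponent $\kappa>0$ may decrease from line to line and absorbs powers of
$|\log\eps|$. We often omit the index $i$. From \eqref{eq:scales},
\begin{equation}\label{eq:sizes}
 b_1^n\le C\eps^2,\qquad (b_j/b_{j-1})^n\asymp\eps^2\ \ (j\ge2),\qquad
 \ell_{j-1}-\ell_j\asymp|\log\eps|\ \ (j\ge1).
\end{equation}
At a curved point $b_1^q\asymp\eps$. At the other points
$b_1^q\le C\eps^{1+1/n}$.

Let $\eta$ be a cutoff equal to $1$ for $\rho\le r_0$ and to $0$ for $\rho\ge2r_0$.
Put $B_0=v$ and $B_j=\eta U_j$, except that
$B_1=\eta(U_1+W_{b_1,\zeta_1})$ at a curved point. We call this last bubble
\emph{corrected}. Fix $r_0$ so small that the balls $\{\rho\le2r_0\}$ are disjoint,
miss the supports of the $\Psi_l$, and give $B_1\asymp\eta U_1$ by
\eqref{eq:Wbound}. Extend $\rho$ to a positive function on $M\setminus P$. The
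approximate solution is
\[
 u^0=v+\sum_{i,j\ge1}B_{ij}\in\mathcal V_s .
\]

Near a puncture we use the measure $d\varsigma=\rho^{-Q}\Theta\wedge(d\Theta)^n$,
which is a multiple of $d\log\rho$ on functions of $\rho$. For $0\le j\le N$ put
\[
 e_j=\min\{\rho/b_j,b_j/\rho\}^n,\qquad h_j=\sum_{k\ne j}e_k .
\]
Then $\rho^nU_j\asymp e_j$ and $\rho^nv\asymp e_0$. By \eqref{eq:sizes},
$e_jh_j\le C\eps^2$. This product decays exponentially in $\log\rho$ outside an
interval of length $O(|\log\eps|)$. Thus
\begin{equation}\label{eq:overlap}
 \int(e_jh_j)^\beta\,d\varsigma\le C_\beta\,\eps^{2\beta}|\log\eps|\qquad(\beta>0).
\end{equation}
Let $\vartheta=\min\{1,p/2\}>1/2$. Separating the cases $h\le e$ and $h>e$ gives, for
bounded $e,h\ge0$,
\begin{align}
 |(e+h)^p-e^p-h^p|+e\,|(e+h)^{p-1}-e^{p-1}|&\le C(eh)^\vartheta,\label{eq:E1}\\
 e\,|(e+h)^p-e^p-h^p-pe^{p-1}h|&\le C(eh)^{(p+1)/2}.\label{eq:E2}
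\end{align}

Write $\mathcal R_j=LB_j-f(B_j)$ for $j\ge1$. It is supported in $\{\rho\le2r_0\}$.
There, Taylor expansion gives for an uncorrected bubble
\begin{equation}\label{eq:R}
 \mathcal R_j=L^{(1)}_\mu U_j+O(\rho^{2q-2}U_j).
\end{equation}
For a corrected bubble, \eqref{eq:W} and \eqref{eq:Wbound} give
\begin{equation}\label{eq:Rc}
 \mathcal R_1=L^{(1)}_{\mu-\mu_q}U_1+L^{(2)}_{\mu_q}U_1+L^{(1)}_{\mu_q}W
 -\tfrac{p(p-1)}2U_1^{p-2}W^2+O\big(\rho^{-2}(b_1+\rho)^{2q+1}U_1\big).
\end{equation}
The remainders include the cutoff errors, since constants may depend on $r_0$.
Consequently
\begin{equation}\label{eq:Rsize}
 \rho^{n+2}|\mathcal R_j|\le C(b_j+\rho)^{q'}e_j\le Cb_j^{q'},
\end{equation}
where $q'=q+1$ for a corrected bubble and $q'=q$ otherwise. In both cases $q'\le n$,
and $\sum_jb_j^{q'}\le C\eps^{1+\kappa}$.

At each point apply \eqref{eq:E1} with the largest $e_j$, for which $h_j\le Ce_j$.
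This gives
\begin{equation}\label{eq:superadd}
 0\le\rho^{n+2}\Big(f(u^0)-\sum_{j\ge0}f(B_j)\Big)\le C\eps^{2\vartheta}.
\end{equation}
Both errors decay like $(\rho/b_N)^n$ for $\rho<b_N$. Altogether,
\begin{equation}\label{eq:residual}
 \rho^{n+2}\Big|Lu^0-f(u^0)-\sum_ld^0_l\Psi^s_l\Big|
 \le C\eps^{1+\kappa}\min\{1,\rho/b_N\}^n .
\end{equation}

\subsection{The projected equation}
Let $\psi_{ij}^a=b_{ij}^{-n-2}\psi^a_{\zeta_{ij}}\circ\delta_{1/b_{ij}}$. We seek
$u\in\mathcal V_s$ and numbers $c^a_{ij}$, $d_l$ with
\begin{equation}\label{eq:projected}
 Lu-f(u)=\sum c_{ij}^a\psi_{ij}^a+\sum d_l\Psi_l^s,\qquad
 \int\psi_{ij}^a(u-U_{ij})=0 .
\end{equation}

\begin{proposition}\label{prop:projected}
For small $\eps$, independently of $N$, problem \eqref{eq:projected} has a solution
$u=u^0+\phi$ that is $C^1$ in the parameters, with values in $\Sob^1$. It satisfies
\begin{equation}\label{eq:phi}
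 \sup\rho^n|\phi|+\sup_{r\le r_0}\|r^n\phi\circ\delta_r\|_{\Sob^2(1<\rho<2)}
 +\max|c^a_{ij}|+|d-d^0|\le C\eps^{1+\kappa}.
\end{equation}
\end{proposition}
\begin{proof}
\textit{Step 1. Localized norms.}
Choose a partition of unity $\{\chi_0,\chi_{ij}\}$ on $M$. Near $x_i$ its members
are functions of $\log\rho$, and the transition from index $j-1$ to index $j$ takes
place in the middle third of $[\ell_j,\ell_{j-1}]$. The function $\chi_0$ equals one
outside the charts, and $\chi_{iN}$ equals one near $x_i$. We can arrange
$|\nabla\chi_j|\le C(\rho|\log\eps|)^{-1}$. Define, with maxima over all members,
\[
 \|\phi\|_*=\max\|\chi_j\phi\|,\qquad
 \|\mathsf r\|_{**}=\max\|\chi_j\mathsf r\|_{\Sob^{-1}} .
\]
By Hardy's inequality the $\chi_j$ are uniformly bounded multipliers of $\Sob^1$.
The $L^{(p+1)/p}$ norm of $\mathsf r$ equals the $L^{(p+1)/p}(d\varsigma)$ norm of
$\rho^{n+2}\mathsf r$. Hence the residual in \eqref{eq:residual} has
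$\|\cdot\|_{**}$ norm $O(\eps^{1+\kappa})$.

\smallskip\noindent\textit{Step 2. The linear estimate.}
Suppose $\phi\in\mathcal V_s$ satisfies
\[
 L\phi-f'(u^0)\phi=\mathsf r+\sum c^a_{ij}\psi^a_{ij}+\sum d_l\Psi^s_l,\qquad
 \int\psi^a_{ij}\phi=\mathsf m^a_{ij}.
\]
For $j\ge1$, multiplication by $\chi_j$ gives
\[
 (L_0-pU_j^{p-1})(\chi_j\phi)=\chi_j\mathsf r+\sum_ac_j^a\psi_j^a+\mathsf e_j .
\]
The error $\mathsf e_j$ has three parts. The commutator with $\chi_j$ is bounded in
$\dot\Sob^{-1}$ by $C|\log\eps|^{-1}\|\phi\|_*$, by Hardy's inequality in the weak
form of the equation. The coefficients of $L-L_0$ have scale-invariant size
$O(\rho^q)=o(1)$ on the support of $\chi_j$. On that support $h_j=o(1)$, so
$|f'(u^0)-f'(U_j)|=o(1)\rho^{-2}$. Thus
$\|\mathsf e_j\|_{\dot\Sob^{-1}}=o(1)\|\phi\|_*$, uniformly in $j$ and $N$.

Apply the rescaled inverse of \eqref{eq:aug} to $\chi_j\phi$. Treat
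$\chi_0\phi\in\mathcal V_s$ in the same way, using the operator $L-f'(v)$ and
Lemma~\ref{lem:family}. Taking the maximum and absorbing the errors, we get
\[
 \|\phi\|_*+\max|c^a_{ij}|+|d|\le C\big(\|\mathsf r\|_{**}+\max|\mathsf m^a_{ij}|\big).
\]
The linear system is Fredholm of index zero, so it is uniquely solvable.

\smallskip\noindent\textit{Step 3. The nonlinear equation.}
The required moments of $\phi$ are $-\int\psi_j^a(u^0-U_j)$. They are $O(\eps^2)$,
because $W$ has zero moments and $h_j\le C\eps^2$ on the support of $\psi_j^a$. On a
ball $\|\phi\|_*\le\delta\le1$, the map
$\phi\mapsto f(u^0+\phi)-f(u^0)-f'(u^0)\phi$ has Lipschitz constant
$C\delta^{\min\{1,p-1\}}$ into $\|\cdot\|_{**}$. This follows from the H\"older and
Sobolev inequalities on the support of each $\chi_j$. The contraction principle gives
a solution, unique in a ball of fixed small radius, with
$\|\phi\|_*+\max|c^a_{ij}|+|d-d^0|\le C\eps^{1+\kappa}$. Since $J$ is $C^2$, the
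implicit function theorem gives $C^1$ dependence.

Finally rescale an annulus $\{r/2<\rho<4r\}$ to unit size. The rescaled operators
form a precompact family. The rescaled $\phi$ has $L^{p+1}$ norm
$O(\eps^{1+\kappa})$. It solves a linear equation whose source is
$O(\eps^{1+\kappa})$ in $L^\infty$, by \eqref{eq:residual}. The potential is bounded
by $C+C|\phi|^{p-1}$, and the second term is small in $L^{Q/2}$. Moser iteration and
the $\Sob^2$ estimate give \eqref{eq:phi}. The same argument applies away from the
punctures.
\end{proof}

\section{The renormalized action}
Let $I=J(u)$, where $u$ is given by Proposition~\ref{prop:projected}. We compare $I$
with the model
\[
 \mathcal E=J(v)-\sum_{i,j\ge1}\Big(\frac{b_{ij}}{b_{i,j-1}}\Big)^{\sigma_{ij}}\Gamma_{ij}.
\]
In the first two subsections, partial derivatives refer to the coordinates
$(s,\ell_{ij},\zeta_{ij})$.

\subsection{Variation of one parameter}
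\begin{lemma}\label{lem:gradient}
For each coordinate $x$ we have $\partial_x(I-\mathcal E)=O(\eps^{2+\kappa})$. If
$\partial_sI=0$, then $d=0$. If the derivatives of $I$ in $(\ell_{ij},\zeta_{ij})$
vanish, then $c_{ij}=0$.
\end{lemma}
\begin{proof}
We first record a consequence of \eqref{eq:phi}. If $|Y|\le CB_j$, then
\begin{equation}\label{eq:quadratic}
 \int\big|f(u)-f(u^0)-f'(u^0)\phi\big|\,|Y|
 \le C\eps^{2+\kappa}\int e_j^{\min\{1,p-1\}}d\varsigma\le C\eps^{2+\kappa}.
\end{equation}
Here the Taylor remainder is at most $C(u^0)^{p-2}\phi^2$ when $p\le2$, and at most
$C(u^0\phi^2+|\phi|^3)$ when $p=3$.

\smallskip\noindent\textit{Step 1. Bubble parameters and multipliers.}
Let $x$ be $\ell_j$ or a component of $\zeta_j$, and put $Y=\eta\,\partial_xU_j$.
Differentiating the constraints in \eqref{eq:projected} gives
\begin{equation}\label{eq:multiplier}
 \partial_xI=\sum_ac_j^a\int\psi_j^a\partial_xu
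 =\sum_ac_j^a\Big(\int\psi_j^a\,\partial_xU_j-\int\partial_x\psi_j^a\,(u-U_j)\Big).
\end{equation}
The last integral is $O(\eps)$, and the first is an entry of the Gram matrix. This
proves the assertion about $c_{ij}$. Moreover
$\sum_{k\ne j}|\int\psi_k^aY|\le C\eps^2$ and $\int\Psi^s_lY=0$. Hence
$\partial_xI=J'(u)Y+O(\eps^{2+\kappa})$.

Since $L_0\partial_xU_j=f'(U_j)\partial_xU_j$, inequality \eqref{eq:E1} gives
\[
 \rho^{n+2}|LY-f'(u^0)Y|\le C(b_j+\rho)^qe_j+C(e_jh_j)^\vartheta .
\]
The integral of the right side against $d\varsigma$ is $O(\eps|\log\eps|)$. With
\eqref{eq:phi} and \eqref{eq:quadratic}, we obtain
\begin{equation}\label{eq:split}
 \partial_xI=\sum_{k\ge1}\int\mathcal R_kY
 -\int\Big(f(u^0)-\sum_{k\ge0}f(B_k)\Big)Y+O(\eps^{2+\kappa}).
\end{equation}
The residual of $v$ does not appear, since its support misses that of $Y$.

\smallskip\noindent\textit{Step 2. The curvature terms.}
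By \eqref{eq:Rsize}, the terms $k\ne j$ of the first sum are bounded in total by
\[
 C\sum_{k\ge1,\,k\ne j}\int(b_1+\rho)^qe_ke_j\,d\varsigma\le Cb_1^q\eps^2|\log\eps| .
\]
For $k=j$ use \eqref{eq:R} or \eqref{eq:Rc}. Apply \eqref{eq:vanish} to $\eta\mu$ or
to $\eta(\mu-\mu_q)$. It shows that the first term in either formula contributes
only a cutoff error $O(b_j^{2n})$. For an uncorrected bubble the rest is
$O(b_j^{2q}|\log b_j|)=O(\eps^{2+\kappa})$. For a corrected bubble, \eqref{eq:dPhi}
gives
\[
 \int\mathcal R_1Y=\partial_x(b_1^{2q}\Phi)+O(b_1^{2q+1})
 =\partial_x(b_1^{2q}\Phi)+O(\eps^{2+\kappa}).
\]

\smallskip\noindent\textit{Step 3. The interaction terms.}
Put $B'=u^0-B_j$. Superadditivity of $f$ and \eqref{eq:superadd} give
\begin{equation}\label{eq:others}
 0\le\rho^{n+2}\Big(f(B')-\sum_{k\ne j}f(B_k)\Big)
 \le C\min\{h_j^p,\eps^{2\vartheta}\}\le C\eps^\kappa h_j .
\end{equation}
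By this bound, \eqref{eq:E2} and \eqref{eq:overlap}, the second integral in
\eqref{eq:split} equals $p\int B_j^{p-1}YB'+O(\eps^{2+\kappa})$. The terms of $B'$
with $|k-j|\ge2$ contribute $O(\eps^{4}|\log\eps|)$. Removing the cutoffs and the
correction $W$ costs $O(\eps^{2+\kappa})$, by \eqref{eq:Wbound}.

The function $\rho V_\zeta^p$ is integrable. Expanding the outer function at the
origin therefore gives
\begin{align*}
 p\int U_j^{p-1}\partial_xU_j\,U_{j-1}
 &=U_{j-1}(0)\,\partial_x\!\int U_j^p+O\big((b_j/b_{j-1})^{n+1}\big),\\
 p\int U_j^{p-1}\partial_xU_j\,U_{j+1}
 &=\int\partial_xU_j\,U_{j+1}^p
 =\partial_xU_j(0)\int U_{j+1}^p+O\big((b_{j+1}/b_j)^{n+1}\big).
\end{align*}
For $j=1$, replace $U_0$ by $v$ and integrate over the chart. For $j=N$ the second
line is absent. By \eqref{eq:bubble}, $U_j(0)=c_0b_j^{-n}$ and
$\int U_j^p=\omega C_\infty(\zeta_j)b_j^n$. If $2q<n$, the interaction with $v$ is
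$O(b_1^n)=O(\eps^{2+\kappa})$. In all cases Steps 2 and 3 add up to
$\partial_x\mathcal E+O(\eps^{2+\kappa})$.

\smallskip\noindent\textit{Step 4. Background parameters.}
Let $Y=\partial_{s_l}v$ and $u'=u-v$. Differentiating the constraints gives
$\partial_{s_l}I=d_l\int\Psi_0u$. Since $\int\Psi_0u>0$, this proves the assertion
about $d$. Testing \eqref{eq:projected} with $Y$ gives
$J'(u)Y=d_l\int\Psi_0v+O(\eps^3)$. Differentiating \eqref{eq:background} and using
$u'\in\mathcal V_s$ gives $J''(v)[Y,u']=-d^0_l\int\Psi_0u'$. Also
$\int\Psi_0u'=\int\Psi_0\phi$. Therefore
\[
 \partial_{s_l}I=\partial_{s_l}J(v)+(d_l-d_l^0)\int\Psi_0\phi
 -\int\big(f(u)-f(v)-f'(v)u'\big)Y+O(\eps^3).
\]
The second term is $O(\eps^{2+\kappa})$. In the last integral we may replace $u$ by
$u^0$ and $u'$ by $u^0-v$ with the same error, by \eqref{eq:quadratic},
\eqref{eq:E1} and \eqref{eq:phi}. Then \eqref{eq:E2} and \eqref{eq:others}, with
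$j=0$, show that the integral equals
\[
 \sum_{i,j\ge1}\int f(B_{ij})Y+O(\eps^{2+\kappa})
 =\sum_i\omega\,Y(x_i)\,C_\infty(\zeta_{i1})\,b_{i1}^n+O(\eps^{2+\kappa}).
\]
This agrees with $\partial_{s_l}\mathcal E$ up to $O(\eps^{2+\kappa})$.
\end{proof}

\subsection{Dilation of the tail of a tower}
Summing Lemma~\ref{lem:gradient} over a tower would lose a factor $N$. A conservation
law removes this loss. Let $E$ be the generator of the dilations and put
$\mathcal Du=-nu-Eu$, so that $\partial_\ell U_{b,\zeta}=\mathcal DU_{b,\zeta}$. Let
$\chi^r$ be the dilate of a fixed radial cutoff, equal to $1$ for $\rho\le r$ and to
$0$ for $\rho\ge2r$. Define
\begin{equation}\label{eq:flux}
 \mathcal P_r(u)=\int\Big[\mathcal Du\,\langle\nabla u,\nabla\chi^r\rangle
 +(E\chi^r)\Big(\frac12|\nabla u|^2-\frac{u_+^{p+1}}{p+1}\Big)\Big],
\end{equation}
using the flat structure of the chart. This depends only on $u$ in
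$\{r<\rho<2r\}$. Since $\operatorname{div}E=Q$, we have
\[
 \langle\nabla u,\nabla\mathcal Du\rangle=-\tfrac12\operatorname{div}(|\nabla u|^2E),\qquad
 f(u)\mathcal Du=-\tfrac1{p+1}\operatorname{div}(u_+^{p+1}E).
\]
Thus, for $u\in\Sob^2\cap L^\infty$ on the ball,
\begin{equation}\label{eq:pohozaev}
 \mathcal P_r(u)=\int\big(L_0u-f(u)\big)\chi^r\mathcal Du .
\end{equation}

\begin{lemma}\label{lem:flux}
For $0\le k<N$,
\begin{equation}\label{eq:tail}
 \sum_{j>k}\partial_{\ell_j}(I-\mathcal E)=O(\eps^{2+\kappa}).
\end{equation}
Moreover, if $r\le r_0/2$, $r\ge2b_{k+1}$, and $c_j=0$ for every $1\le j\le k$ with
$b_j<2r$, then
\begin{equation}\label{eq:noether}
 \sum_{j>k}\partial_{\ell_j}I=\mathcal P_r(u)+O(r^q).
\end{equation}
\end{lemma}
\begin{proof}
The number $\int\psi_j^aU_j$ does not depend on $\ell_j$. Differentiating the
constraint and changing variables therefore gives
$\int\psi_j^a\partial_{\ell_j}u=\int\psi_j^a\mathcal Du$. By \eqref{eq:multiplier} and
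\eqref{eq:projected},
\[
 \sum_{j>k}\partial_{\ell_j}I=\int\big(Lu-f(u)\big)\chi^r\mathcal Du .
\]
By \eqref{eq:phi}, $u$ is uniformly bounded in the scaled $\Sob^2$ norm on all dyadic
annuli. This norm controls $\mathcal Du$, because $\partial_t$ is a commutator of
horizontal fields. Summing over the annuli gives
$\int\chi^r|(L-L_0)u||\mathcal Du|\le Cr^q$. Now \eqref{eq:pohozaev} proves
\eqref{eq:noether}.

Let $k\ge2n$ and $r=\sqrt{b_kb_{k+1}}$. Then \eqref{eq:noether} applies, and
$r^q\le\eps^3$. On $\{1<\rho<2\}$, \eqref{eq:bubble} and \eqref{eq:phi} give
\[
 r^nu\circ\delta_r=\alpha+\alpha'\rho^{-2n}+O(\eps^{1+\kappa})\quad\text{in }\Sob^2\cap L^\infty,
\]
where $\alpha=c_0(r/b_k)^n$ and $\alpha'=c_0C_\infty(\zeta_{k+1})(b_{k+1}/r)^n$ are
$O(\eps)$. The power term in \eqref{eq:flux} is $O(\eps^{p+1})$.

To evaluate the quadratic part, replace $\rho^{-2n}$ by a smooth function $G$ that
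agrees with it for $\rho\ge1/2$. Then $\int L_0G=\gamma$, and
$\int L_0G\,\mathcal DG=0$ by the dilation invariance of $\int|\nabla G|^2$. By the
quadratic part of \eqref{eq:pohozaev}, the value on $\alpha+\alpha'G$ is
$-n\gamma\alpha\alpha'$. Hence
\[
 \mathcal P_r(u)=-n\,\Gamma_{k+1}(b_{k+1}/b_k)^n+O(\eps^{2+\kappa})
 =\sum_{j>k}\partial_{\ell_j}\mathcal E+O(\eps^{2+\kappa}).
\]
This proves \eqref{eq:tail} for $k\ge2n$. For smaller $k$, add at most $2n$ instances
of Lemma~\ref{lem:gradient}.
\end{proof}

\subsection{The subtraction}
Define the renormalized action and the function
\[
 \widehat I=I+n\eps^2\sum_i\lambda_i\ell_{iN},\qquad
 F_\eps=\eps^{-2}\big(J(v)-J_*\big)+F .
\]
We now return to the coordinates $(v,\zeta_{ij},\tau_{ij})$.

\begin{proposition}\label{prop:action}
Uniformly in $N$, each partial derivative of $\eps^{-2}\widehat I$ differs by
$O(\eps^\kappa)$ from the same derivative of
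\begin{equation}\label{eq:model}
 F_\eps(v,\zeta_{11},\dots,\zeta_{m1})
 -\sum_i\sum_{j\ge2}\lambda_i\log C_\infty(\zeta_{ij})
 +\sum_i\sum_{j\ge1}\frac{n\lambda_i}{\sigma_{ij}}\big(\tau_{ij}-e^{\tau_{ij}}\big).
\end{equation}
\end{proposition}
\begin{proof}
Write $\ell_{iN}=\sum_j(\ell_{ij}-\ell_{i,j-1})$ and use \eqref{eq:scales}. This shows
that $\eps^{-2}(\mathcal E+n\eps^2\sum\lambda_i\ell_{iN})$ equals \eqref{eq:model} up
to a constant. Each new coordinate field is a combination, with bounded coefficients,
of at most $m+1$ fields of the form $\partial_{s_l}$, $\partial_{\zeta_{ij}}$ or
$\sum_{j>k}\partial_{\ell_{ij}}$. Apply Lemmas~\ref{lem:gradient} and~\ref{lem:flux}.
\end{proof}

\section{Variational selection and the proof of the theorem}
\subsection{Two finite-dimensional lemmas}
The first lemma is a case of Yomdin's quantitative Sard theorem \cite{Yo}. We use the
following fact from \cite[Chapter 4]{YC}. A subset of a unit cube defined by one
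polynomial inequality of bounded degree has boundedly many components, and two points
of a component are joined within it by a curve of bounded length.

\begin{lemma}\label{lem:sard}
For fixed $\kappa>0$, the set of values taken by $F_\eps$ on
$\{x\in D:|\nabla F_\eps(x)|\le\eps^\kappa\}$ has measure $O(\eps^{\kappa/2})$.
\end{lemma}
\begin{proof}
Let $d_*=\dim D$. Cover $D$ by $O(\eps^{-\kappa/2})$ coordinate cubes of side
$\eps^{\kappa/(2d_*)}$. Every $C^k$ norm of $F_\eps$ is $O(\eps^{-2})$. So on each
cube a Taylor polynomial $\Pi$ of fixed large degree is within $\eps^\kappa$ of
$F_\eps$ in $C^1$. By the quoted fact, $\Pi$ maps
$\{|\nabla\Pi|\le C\eps^\kappa\}$ into boundedly many intervals of length
$O(\eps^\kappa)$. Enlarge these by $\eps^\kappa$ and sum over the cubes.
\end{proof}

\begin{lemma}\label{lem:waz}
Let $\Omega$ be a finite product of nonempty compact Riemannian manifolds with smooth
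boundary, and let $G$ be $C^1$ near $\Omega\times[-1,1]^k$. Suppose that $-\nabla G$
points strictly inward along each boundary face of $\Omega$, and strictly outward
along each face of the cube. Then $G$ has a critical point in $\Omega\times[-1,1]^k$.
\end{lemma}
\begin{proof}
Suppose not. Approximate $-\nabla G$ by a smooth vector field that has the same
boundary properties and along which $G$ decreases at a uniform rate. Every orbit
leaves the compact set in finite time, and it can leave only through a face of the
cube. The exit is transversal, so the exit point depends continuously on the initial
point. Fix $x_*\in\Omega$. Sending $\tau$ to the cube component of the exit point of
$(x_*,\tau)$ retracts the cube onto its boundary. This contradicts Brouwer's theorem.
\end{proof}

\subsection{Selection of the parameters and passage to infinite towers}
\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ends}]
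Necessity is Proposition~\ref{prop:nec}. Assume $Y(M)>0$.

\smallskip\noindent\textit{Step 1. A critical point for each $N$.}
At points of $\partial D$ with $v\in\K$ we have $F>F_*$. At the other points
$J(v)>J_*$. By compactness there is $\delta>0$ such that, for small $\eps$,
\[
 \min_DF_\eps\le F_*,\qquad \min_{\partial D}F_\eps\ge F_*+2\delta .
\]
Fix $\kappa$ as in Proposition~\ref{prop:action}. By Lemma~\ref{lem:sard} there is a
level $\beta_\eps\in(F_*,F_*+\delta)$ on which $|\nabla F_\eps|>\eps^{\kappa/2}$. The
set $D_\eps=\{x\in D:F_\eps(x)\le\beta_\eps\}$ is a nonempty compact manifold with
smooth boundary, contained in the interior of $D$. Consider the region
\[
 (v,\zeta_{11},\dots,\zeta_{m1})\in D_\eps,\qquad
 |\zeta_{ij}|\le1\ \ (j\ge2),\qquad |\tau_{ij}|\le1 .
\]
On its faces we have, respectively,
\[
 |\nabla F_\eps|>\eps^{\kappa/2},\qquad
 \zeta_{ij}\cdot\nabla(-\log C_\infty)(\zeta_{ij})\ge c,\qquad
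 \tau_{ij}(1-e^{\tau_{ij}})\le-c .
\]
Each inequality involves a bounded number of partial derivatives of
\eqref{eq:model}, and each dominates the error $O(\eps^\kappa)$. So for small $\eps$,
independently of $N$, Lemma~\ref{lem:waz} gives a critical point of $\widehat I$.

Let $u_N$ be the corresponding function and $v_N$ its background. At this point all
derivatives of $I$ in the coordinates $(s,\ell,\zeta)$ vanish, except that
$\partial_{\ell_{iN}}I=-n\lambda_i\eps^2$. By Lemma~\ref{lem:gradient}, $d=0$ and
$c_{ij}=0$ for $j<N$. Thus $Lu_N=f(u_N)$ outside the balls $\{\rho\le2b_{iN}\}$.
Formula \eqref{eq:noether}, with $k=N-1$, gives
\begin{equation}\label{eq:invariant}
 \mathcal P_r(u_N)=-n\lambda_i\eps^2+O(r^{q_i})\qquad(2b_{iN}\le r\le r_0/2).
\end{equation}

\smallskip\noindent\textit{Step 2. The limit $N\to\infty$.}
By \eqref{eq:sizes}, $\max_je_j\ge c\eps$ for $b_N\le\rho\le b_1$. Hence
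\eqref{eq:phi} gives
\[
 |u_N|\le C\rho^{-n}\ \text{ on }M\setminus P,\qquad
 u_N\ge c\eps\rho^{-n}\ \text{ for }b_{iN}\le\rho\le b_{i1}.
\]
For fixed $\eps$, the scales $b_{i1}$ are bounded below and $b_{iN}\to0$. By
subelliptic estimates, a subsequence converges locally, together with two horizontal
derivatives, to a solution $u_\eps$ of $Lu=f(u)$ on $M\setminus P$. It satisfies
$c\eps\rho^{-n}\le u_\eps\le C\rho^{-n}$ near $P$.

The negative part of $u_\eps$ has compact support in $M\setminus P$. Testing the
equation with it shows that it vanishes, since $L$ is positive. The strong maximum
principle gives $u_\eps>0$, and $u_\eps$ is then smooth. Letting $N\to\infty$ and
then $r\to0$ in \eqref{eq:invariant} identifies the Pohozaev invariants. This proves
assertion~(1).

\smallskip\noindent\textit{Step 3. Completeness and the limit $\eps\to0$.}
Horizontal lengths for $\widehat\theta=u_\eps^{2/n}\theta$ are multiplied by
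$u_\eps^{1/n}\ge c\eps^{1/n}\rho^{-1}$ near $P$. So $\log\rho$ has bounded horizontal
gradient for $\widehat\theta$, and it tends to $-\infty$ at $P$. Hence
$\widehat\theta$ is complete.

For fixed $\eps$, scaled estimates give $|\nabla\log u_\eps|\le C_\eps\rho^{-1}$. The
Reeb field of $\widehat\theta$ is $u_\eps^{-2/n}(\partial_t+\xi)$, where $\xi$ is
horizontal and $|\xi|\le C|\nabla\log u_\eps|$. Its action on $\log\rho$ is therefore
bounded too, and the Webster metric is complete. This proves (2) and
Theorem~\ref{thm:main}.

Along the subsequence of Step 2 we may assume $v_N\to v_\eps\in\B$. The definition of
$D_\eps$ gives $J(v_\eps)\le J_*+C\eps^2$. By Lemma~\ref{lem:family} and the
compactness of $D$, the functions $v_\eps$ subconverge to an element of $\K$ as
$\eps\to0$. By \eqref{eq:sizes} and \eqref{eq:phi}, $u_\eps-v_\eps\to0$ locally
uniformly on $M\setminus P$. The limit is positive, so subelliptic estimates give
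convergence in $C^\infty_{\rm loc}(M\setminus P)$. This proves (3).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Af1} C. Afeltra, Singular periodic solutions to a critical equation in the Heisenberg group, Pacific J. Math. 305 (2020); arXiv:1908.02264.
\bibitem{Af2} C. Afeltra, Singular solutions of the Yamabe problem in the Heisenberg group and their bifurcation, arXiv:2012.12706.
\bibitem{ACMY} C. Afeltra, J.-H. Cheng, A. Malchiodi, P. Yang, On the variation of the Einstein--Hilbert action in pseudohermitian geometry, arXiv:2306.07523.
\bibitem{BCG} H. Bahouri, J.-Y. Chemin, I. Gallagher, Refined Hardy inequalities, Ann. Sc. Norm. Super. Pisa (5) 5 (2006).
\bibitem{Br} S. Brendle, Blow-up phenomena for the Yamabe equation, J. Amer. Math. Soc. 21 (2008).
\bibitem{By} A. Byde, Gluing theorems for constant scalar curvature manifolds, Indiana Univ. Math. J. 52 (2003).
\bibitem{CT} J. S. Case, Y. Takeuchi, Non-homothetic complete periodic contact forms with constant Tanaka--Webster scalar curvature, arXiv:2602.03241.
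\bibitem{CM} H. Chen, L. Ma, Complete conformal metrics of constant positive scalar curvature with prescribed isolated singularities, arXiv:2610.31058.
\bibitem{Ch} J.-H. Cheng, Positive mass theorem and the Yamabe equation on CR manifolds, arXiv:2606.19801.
\bibitem{CC} J.-H. Cheng, H.-L. Chiu, Positive mass theorem and the CR Yamabe equation on 5-dimensional contact spin manifolds, Adv. Math. 404 (2022).
\bibitem{CCY} J.-H. Cheng, H.-L. Chiu, P. Yang, Uniformization of spherical CR manifolds, Adv. Math. 255 (2014).
\bibitem{CMY} J.-H. Cheng, A. Malchiodi, P. Yang, A positive mass theorem in three dimensional Cauchy--Riemann geometry, Adv. Math. 308 (2017).
\bibitem{CMY2} J.-H. Cheng, A. Malchiodi, P. Yang, On the Sobolev quotient of three-dimensional CR manifolds, arXiv:1904.04665.
\bibitem{ChM} S. S. Chern, J. K. Moser, Real hypersurfaces in complex manifolds, Acta Math. 133 (1974).
\bibitem{Fo} G. B. Folland, The tangential Cauchy--Riemann complex on spheres, Trans. Amer. Math. Soc. 171 (1972).
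\bibitem{FS} G. B. Folland, E. M. Stein, Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group, Comm. Pure Appl. Math. 27 (1974).
\bibitem{GMM} C. Guidi, A. Maalaoui, V. Martino, Singular CR structures of constant Webster curvature and applications, arXiv:1908.10696.
\bibitem{HJWXZ} Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong, L. Zhang, Existence of complete singular solutions of the Yamabe equation at prescribed points, arXiv preprint, November 2026.
\bibitem{JL1} D. Jerison, J. M. Lee, The Yamabe problem on CR manifolds, J. Differential Geom. 25 (1987).
\bibitem{JL2} D. Jerison, J. M. Lee, Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem, J. Amer. Math. Soc. 1 (1988).
\bibitem{JL3} D. Jerison, J. M. Lee, Intrinsic CR normal coordinates and the CR Yamabe problem, J. Differential Geom. 29 (1989).
\bibitem{Li} Jungang Li, Classification of positive entire solutions of the CR Yamabe equation on the Heisenberg group, arXiv:2608.10642.
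\bibitem{MU} A. Malchiodi, F. Uguzzoni, A perturbation result for the Webster scalar curvature problem on the CR sphere, J. Math. Pures Appl. 81 (2002).
\bibitem{MP} R. Mazzeo, F. Pacard, Constant scalar curvature metrics with isolated singularities, Duke Math. J. 99 (1999).
\bibitem{Sc} R. Schoen, The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation, Comm. Pure Appl. Math. 41 (1988).
\bibitem{Sa} A. Silva Santos, A construction of constant scalar curvature manifolds with Delaunay-type ends, Ann. Henri Poincar\'e 10 (2010).
\bibitem{Ta} Y. Takeuchi, Nonnegativity of the CR Paneitz operator for embeddable CR manifolds, Duke Math. J. 169 (2020).
\bibitem{Tn} S. Tanno, Variational problems on contact Riemannian manifolds, Trans. Amer. Math. Soc. 314 (1989).
\bibitem{Wa} T. Wa\.zewski, Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires, Ann. Soc. Polon. Math. 20 (1947).
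\bibitem{Yo} Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, Math. Ann. 264 (1983).
\bibitem{YC} Y. Yomdin, G. Comte, Tame Geometry with Application in Smooth Analysis, Lecture Notes in Math. 1834, Springer, 2004.
\end{thebibliography}
\end{document}
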